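\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pow}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Big Ramsey degrees without tree theorems]{Big Ramsey degrees of
3-uniform hypergraphs without tree theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balko, Chodounsk\'y, Hubi\v cka,
Kone\v cn\'y and Vena that the big Ramsey degrees of the universal homogeneous
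3-uniform hypergraph are finite.

The original argument rests on Milliken's theorem for a product of trees with
unbounded branching. The present one needs only Ramsey's theorem and an
idempotent ultrafilter, and it is the same in every arity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\binom{\str B}{\str A}$ stand for the set of embeddings of a 3-uniform
hypergraph $\str A$ into a 3-uniform hypergraph $\str B$. The arrow
$\str C\longrightarrow(\str B)^{\str A}_{k,\ell}$ abbreviates the following
property:
\begin{quote}
Each map $\chi\colon\binom{\str C}{\str A}\to k$ admits some
$g\in\binom{\str C}{\str B}$ for which the set
$\{\,\chi(g\circ e):e\in\binom{\str B}{\str A}\,\}$ has at most $\ell$ elements.
\end{quote}
We say that a countably infinite $\str B$ has \emph{finite big Ramsey degrees}
if to each finite induced sub-hypergraph $\str A$ of $\str B$ there corresponds
an $\ell\in\omega$ such that $\str B\longrightarrow(\str B)^{\str A}_{k,\ell}$
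holds for all finite $k$. The smallest such $\ell$ is the \emph{big Ramsey
degree} of $\str A$ in $\str B$~\cite{KPT05}.

Throughout, $\str H$ is the countable universal homogeneous 3-uniform
hypergraph, taken with vertex set $\omega$. Its only property that matters here
is that it contains an induced copy of each countable 3-uniform hypergraph.
We give a new proof of the following result of Balko, Chodounsk\'y, Hubi\v cka,
Kone\v cn\'y and Vena~\cite{BCHKV22}.

\begin{theorem}\label{thm:main}
The hypergraph $\str H$ has finite big Ramsey degrees.
\end{theorem}

The corresponding theorem for the rationals is due to Laver, with exact values
found by Devlin~\cite{Dev79}. For the Rado graph it is due to
Sauer~\cite{Sau06}; see also~\cite{LSV06}. The standard proofs represent
vertices by nodes of a tree, enclose each finite set of vertices in a strong
subtree of bounded height (an \emph{envelope}), and apply Milliken's
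theorem~\cite{Mil79}, which in turn depends on the Halpern--L\"auchli
theorem~\cite{HL66}. Later work on binary structures replaced Milliken's theorem
by tree theorems proved with forcing~\cite{Dob20}, by the Carlson--Simpson
theorem~\cite{Hub20}, or by a Ramsey theorem for trees with a successor
operation~\cite{BCD23}. The survey~\cite{HZ24} describes these developments.

In~\cite{BCHKV22} a vertex of $\str H$ is represented by a matrix. Milliken's
theorem is applied to the product of a tree of matrices and a tree of their
rows, the two trees are combined into \emph{valuation trees}, and envelopes are
obtained by a closure process that alternates between them. Braunfeld,
Chodounsk\'y, de Rancourt, Hubi\v cka, Kawach and Kone\v cn\'y~\cite{BCR24}
carried this method to unrestricted structures with finitely many relations of
each arity above one, and Hu~\cite{Hu26} recently made their envelope
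construction uniform. A description of the exact degrees of $\str H$ has been
announced by Hubi\v cka, Kone\v cn\'y and Zucker; see the account in~\cite{Hu26}.
All proofs of Theorem~\ref{thm:main} known to us pass through a Ramsey theorem
for trees.

The purpose of this note is to show that Ramsey's theorem suffices, when
combined with the Ellis--Numakura lemma (whose short proof we recall). No strong
subtrees, valuation trees or envelopes have to be constructed. The gain comes
from a change of representation. For vertices $y<z$, the row which lists the
hyperedges $\{x,y,z\}$ with $x<y$ is still stored in $z$, but in an encoded
form, and \emph{the table that decodes it is stored in $y$}. Ramsey's theorem
lets us choose the codes so that a colouring of a tuple not containing $y$
detects only their relative order. An idempotent ultrafilter then makes a long
run of such vertices $y$ act like a single one.

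Several ingredients are borrowed. The passage to an auxiliary universal
hypergraph and the bookkeeping of rows follow~\cite{BCHKV22,BCR24}, and using
earlier nodes as parameters of an extension step resembles~\cite{BCD23}. The
recursive use of an idempotent ultrafilter is the Galvin--Glazer method
(see~\cite{HS12}). It was applied to words by Carlson~\cite{Car88} and to
configurations in the $m$-adic tree by Avil\'es and Todorcevic~\cite{AT12}.
The first half of the proof of Lemma~\ref{lem:ultra} is the
Ehrenfeucht--Mostowski construction of indiscernibles~\cite{EM56}. To our
knowledge, the encoding and the resulting proof are new.

\section{Preliminaries}

We use Ramsey's theorem~\cite{Ram30} in its usual form: a finite colouring of
the increasing $m$-tuples from an infinite subset of $\omega$ is constant on the
increasing $m$-tuples from some infinite subset of it.

For a set $S$, let $\beta S$ be the compact Hausdorff space of ultrafilters on
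$S$. If $f$ is a function on $S$ with finite range, then $\lim_{s\to\U}f(s)$
denotes the unique value that $f$ takes on a set belonging to $\U$. This value
is a locally constant function of $\U\in\beta S$. If $S$ is a semigroup, then so
is $\beta S$, under the product determined by
\begin{equation}\label{eq:product}
\lim_{r\to\U\V}f(r)=\lim_{s\to\U}\,\lim_{t\to\V}f(st)
\end{equation}
for all such $f$. For fixed $\V$, the map $\U\mapsto\U\V$ is continuous.
See~\cite[Chapter~4]{HS12} for these facts.

\begin{lemma}[Ellis~\cite{Ell58}, Numakura~\cite{Num52}]\label{lem:ellis}
Every nonempty closed subsemigroup of $\beta S$ contains an \emph{idempotent},
that is, an ultrafilter $\U$ with $\U\U=\U$.
\end{lemma}

\begin{proof}
By Zorn's lemma and compactness, it contains a minimal nonempty closed
subsemigroup $M$. Take $\U\in M$. Then $M\U$ is a closed subsemigroup of $M$, so
$M\U=M$. Hence the closed subsemigroup $\{\,\V\in M:\V\U=\U\,\}$ is nonempty.
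It therefore equals $M$ and contains $\U$.
\end{proof}

Let $W$ be the set of finite words over the alphabet $\omega$, ordered
lexicographically. We write $|w|$ for the length of $w$ and $uv$ for
concatenation, and we identify letters with words of length one. Put
$I=W\times W$ and order it lexicographically too, comparing first coordinates
first. Only countably many injections map a finite subset of $I$ into $\omega$.
Extend each of them to an injection $I\to\omega$, and let $C$ be the countable
set of these extensions.

\begin{definition}
A \emph{block} is a map $s\colon I\to W$ of the form
$s(p)=\gamma_1(p)\cdots\gamma_r(p)$, where $r\geq1$ and
$\gamma_1,\ldots,\gamma_r\in C$. From now on, $S$ is the semigroup of blocks
with the product $(st)(p)=s(p)t(p)$.
\end{definition}

Thus $S$ is countable, and every block is an injection whose values all have the
same positive length. For a tuple $\bar p=(p_1,\ldots,p_m)$ from $I$ we put
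$s(\bar p)=(s(p_1),\ldots,s(p_m))$.

\begin{lemma}\label{lem:ultra}
There is an idempotent $\U\in\beta S$ such that
\begin{equation}\label{eq:indisc}
\lim_{s\to\U}f(s(\bar p))=\lim_{s\to\U}f(s(\bar q))
\end{equation}
for every $m\geq 1$, every finite colouring $f$ of $W^m$, and all strictly
increasing $m$-tuples $\bar p,\bar q$ from $I$.
\end{lemma}

\begin{proof}
Let $E\subseteq\beta S$ consist of the ultrafilters that satisfy all instances
of~\eqref{eq:indisc}. Each instance defines a closed set, so $E$ is closed.
Finitely many instances involve only finitely many colourings and a finite set
$J\subseteq I$. By Ramsey's theorem there is an infinite $M\subseteq\omega$ such
that each of these colourings is constant on increasing tuples of letters from
$M$. Some $\gamma\in C$ maps $J$ increasingly into $M$, and the principal
ultrafilter at $\gamma$ satisfies the given instances. By compactness, $E$ is
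nonempty.

If $\U,\V\in E$ then, concatenating tuples of words coordinatewise,
\[
\lim_{s\to\U}\lim_{t\to\V}f\bigl(s(\bar p)t(\bar p)\bigr)
=\lim_{s\to\U}\lim_{t\to\V}f\bigl(s(\bar p)t(\bar q)\bigr)
=\lim_{s\to\U}\lim_{t\to\V}f\bigl(s(\bar q)t(\bar q)\bigr).
\]
The first equality is~\eqref{eq:indisc} for $\V$, with $s$ fixed. The second
is~\eqref{eq:indisc} for $\U$ and the colouring
$\bar u\mapsto\lim_{t\to\V}f(\bar u\,t(\bar q))$. By~\eqref{eq:product} this says
that $\U\V\in E$. So $E$ is a subsemigroup, and Lemma~\ref{lem:ellis} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first define a hypergraph in which every sequence of blocks determines a copy
of $\str H$. Given a colouring, we then choose the blocks one at a time along
the ultrafilter from Lemma~\ref{lem:ultra}.

For $y=(w,s)\in W\times S$ put $|y|=|w|$, and define the \emph{decoding map}
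$D_y\colon W\to W$ by
\[
D_y\bigl(u\,s(u,v)\,u'\bigr)=v
\qquad\text{for all $u,v,u'\in W$ with $|u|=|y|$.}
\]
Words not of this form are sent to the empty word. The map is well defined,
because $s$ is injective and its values have a common length.

\begin{definition}\label{def:G}
The 3-uniform hypergraph $\str G$ has vertex set $W\times S$. Its hyperedges are
the triples $\{x,y,z\}$ with $|x|<|y|<|z|$ such that, writing $z=(w,s)$, the word
$D_x(D_y(w))$ begins with the letter $1$.
\end{definition}

Let $s_0,s_1,\ldots$ be any sequence of blocks. For finite $K\subseteq\omega$, let
$w_0(K)$ be the letter $1$ if $K$ is a hyperedge of $\str H$, and the letter $0$
otherwise. Recursively put
\begin{equation}\label{eq:rec}
p_j(K)=\bigl(w_j(K),\,w_j(K\cup\{j\})\bigr)\in I,
\qquad
w_{j+1}(K)=w_j(K)\,s_j(p_j(K)),
\end{equation}
and define
\[
\varphi(j)=\bigl(w_j(\{j\}),\,s_j\bigr).
\]
Note that $w_j$ and $p_j$ depend only on $s_0,\ldots,s_{j-1}$. The length of
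$w_j(K)$ does not depend on $K$ and increases strictly with $j$.

\begin{lemma}\label{lem:copy}
For every sequence of blocks the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:emb} The map $\varphi$ is an embedding of $\str H$ into $\str G$.
\item\label{it:fin} For each $j$, the maps $w_j$ and $p_j$ have finite range.
\item\label{it:two} For fixed $K$ and $K'$, the relation ($<$, $=$ or $>$) between
$p_j(K)$ and $p_j(K')$ changes at most twice as $j$ increases.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:emb} The numbers $|\varphi(j)|$ increase strictly. If $i<j$, then $w_j(K)$
begins with $w_i(K)\,s_i(p_i(K))$, and so
\begin{equation}\label{eq:decode}
D_{\varphi(i)}(w_j(K))=w_i(K\cup\{i\}).
\end{equation}
For $i<j<m$ this gives
\[
D_{\varphi(i)}\bigl(D_{\varphi(j)}(w_m(\{m\}))\bigr)
=D_{\varphi(i)}\bigl(w_j(\{j,m\})\bigr)=w_i(\{i,j,m\}),
\]
and the last word begins with $w_0(\{i,j,m\})$.

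\ref{it:fin} The map $w_0$ takes two values. If $w_j$ takes $r$ values, then $p_j$
and $w_{j+1}$ take at most $r^2$ values each.

\ref{it:two} We may assume that there is a least $d$ with $p_d(K)\neq p_d(K')$.
As $s_d$ is injective, $w_{d+1}(K)$ and $w_{d+1}(K')$ are distinct words of equal
length. For $j>d$ they are initial segments of the first coordinates of $p_j(K)$
and $p_j(K')$, so they decide the comparison. Hence the relation is constant for
$j<d$ and constant for $j>d$.
\end{proof}

\begin{remark}
For $j<y<z$, the words $w_j(\{z\})$ and $w_j(\{y,z\})$ play the parts of the
matrix and of the row in~\cite{BCHKV22}. Part~\ref{it:two} is all that remains
of the envelope lemma.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\str A$ be a 3-uniform hypergraph on a set $A$ of $n$ vertices, and put
\[
N=4^n+2n,\qquad \ell=\bigl(2^{n2^n}+n+1\bigr)^N.
\]
We show that $\str H\longrightarrow(\str H)^{\str A}_{k,\ell}$ for every $k\geq1$.
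Fix a colouring $\chi\colon\binom{\str H}{\str A}\to k$, an ultrafilter $\U$ as in
Lemma~\ref{lem:ultra}, and an embedding $\theta\colon\str G\to\str H$, which
exists because $\str G$ is countable.

\medskip
\noindent\emph{Step 1: A bounded family of colourings.}
A \emph{state} is a pair $(\sigma,\eta)$, where $\sigma\colon\Pow(A)\to W$ is a map
on the subsets of $A$ and $\eta$ is a partial map from $A$ to $\str G$. Colour the
states by putting $\bar\chi(\sigma,\eta)=\chi(\theta\circ\eta)$ if $\eta$ is an
embedding $\str A\to\str G$, and $\bar\chi(\sigma,\eta)=0$ otherwise.

For $\rho\colon\Pow(A)\to I$ and $s\in S$, write $\sigma\conc s\rho$ for the map
$K\mapsto\sigma(K)\,s(\rho(K))$. For $a\in A$, let
$\sigma^a(K)=(\sigma(K),\sigma(K\cup\{a\}))$. We define operators $P_\rho$ and
$Q_a$ on the set of all $k$-colourings $c$ of states by
\begin{align*}
(P_\rho c)(\sigma,\eta)&=\lim_{s\to\U}c\bigl(\sigma\conc s\rho,\ \eta\bigr),\\
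(Q_a c)(\sigma,\eta)&=\lim_{s\to\U}
c\bigl(\sigma\conc s\sigma^a,\ \eta[a\mapsto(\sigma(\{a\}),s)]\bigr).
\end{align*}
Here $\eta[a\mapsto y]$ sends $a$ to $y$ and agrees with $\eta$ elsewhere. The
operators $P_\rho$ have two properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:idem} \emph{$P_\rho P_\rho=P_\rho$.} This follows
from~\eqref{eq:product} and $\U\U=\U$, since
$(\sigma\conc s\rho)\conc t\rho=\sigma\conc(st)\rho$.
\item\label{it:order} \emph{$P_\rho$ depends only on the linear preorder that $\rho$
induces on $\Pow(A)$.} Indeed, let $\bar p$ list the range of $\rho$
increasingly. Then $c(\sigma\conc s\rho,\eta)=f(s(\bar p))$ for a finite colouring
$f$ determined by $c$, $\sigma$, $\eta$ and the preorder, so~\eqref{eq:indisc}
applies.
\end{enumerate}
By~\ref{it:order} there are at most $2^{n2^n}+n$ distinct operators $P_\rho$ and
$Q_a$. Let $\mathcal F$ be the set of colourings obtained from $\bar\chi$ by at
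most $N$ successive applications of these operators. Then
$|\mathcal F|\leq\ell$.

\medskip
\noindent\emph{Step 2: Choosing the blocks.}
Given a sequence of blocks, associate with each $e\in\binom{\str H}{\str A}$ and
$j\in\omega$ the state $\tau^e_j=(\sigma^e_j,\eta^e_j)$, where
\[
\sigma^e_j(K)=w_j(e[K]),\qquad
\eta^e_j=(\varphi\circ e)\restriction\{\,a\in A:e(a)<j\,\}.
\]
Put also $\rho^e_j(K)=p_j(e[K])$ and
\[
O^e_j=
\begin{cases}
Q_a&\text{if $e(a)=j$,}\\
P_{\rho^e_j}&\text{if $j\notin e[A]$.}
\end{cases}
\]
All of these depend only on the blocks $s_0,\ldots,s_{j-1}$. We choose the blocks
recursively so that
\begin{equation}\label{eq:step}
c(\tau^e_{j+1})=(O^e_jc)(\tau^e_j)
\qquad\text{for all $c\in\mathcal F$ and all $e\in\tbinom{\str H}{\str A}$.}
\end{equation}

Suppose that $s_0,\ldots,s_{j-1}$ have been chosen. By~\eqref{eq:rec} we have
$\sigma^e_{j+1}=\sigma^e_j\conc s_j\rho^e_j$. If $j\notin e[A]$, then
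$\eta^e_{j+1}=\eta^e_j$. If $e(a)=j$, then $\rho^e_j=(\sigma^e_j)^a$ and
$\eta^e_{j+1}=\eta^e_j[a\mapsto(\sigma^e_j(\{a\}),s_j)]$. In both cases the right
side of~\eqref{eq:step} is, by definition, the limit of the left side as
$s_j\to\U$. So for each $c$ and $e$, the blocks $s_j$ that
satisfy~\eqref{eq:step} form a set in $\U$.

This set depends on $e$ only through $\rho^e_j$ (whose first coordinate is
$\sigma^e_j$) and the restriction of $e$ to $\{\,a:e(a)\leq j\,\}$. By
Lemma~\ref{lem:copy}\ref{it:fin} these data have finitely many possible values.
As $\mathcal F$ is finite too, only finitely many sets occur, and we pick $s_j$
in their intersection.

\medskip
\noindent\emph{Step 3: Counting the colours.}
By Lemma~\ref{lem:copy}\ref{it:emb}, the map $g=\theta\circ\varphi$ is an embedding
$\str H\to\str H$. Fix $e\in\binom{\str H}{\str A}$, take $h$ greater than every
element of $e[A]$, and put
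\[
c_h=\bar\chi,\qquad c_j=O^e_jO^e_{j+1}\cdots O^e_{h-1}\bar\chi\quad\text{for $j<h$.}
\]
Cut the sequence $O^e_0,\ldots,O^e_{h-1}$ between positions $j$ and $j+1$ whenever
one of them lies in $e[A]$, or $\rho^e_j$ and $\rho^e_{j+1}$ induce different
preorders. By Lemma~\ref{lem:copy}\ref{it:two} there are at most
$2n+2\binom{2^n}{2}<N$ cuts, and hence at most $N$ pieces. By~\ref{it:order},
each piece is a single $Q_a$ or a repetition of one $P_\rho$. By~\ref{it:idem},
such a repetition equals $P_\rho$. Therefore every $c_j$ belongs to $\mathcal F$.

We may thus apply~\eqref{eq:step} with $c=c_{j+1}$ for $j=h-1,\ldots,0$, which gives
\[
\chi(g\circ e)=c_h(\tau^e_h)=c_{h-1}(\tau^e_{h-1})=\cdots=c_0(\tau^e_0).
\]
The state $\tau^e_0$ is the same for all $e$: the map $\eta^e_0$ is empty, and
$\sigma^e_0$ is the characteristic function of the set of hyperedges of $\str A$.
So $\chi(g\circ e)$ is the value of a member of $\mathcal F$ at one fixed state,
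and there are at most $\ell$ such values.
\end{proof}

\section{Concluding remarks}

\noindent
{\bf 1.} The number 3 enters only in Definition~\ref{def:G} and in
Lemma~\ref{lem:copy}\ref{it:emb}. For $d$-uniform hypergraphs with $d\geq2$,
declare $\{x_1,\ldots,x_d\}$, where $|x_1|<\cdots<|x_d|$ and $x_d=(w,s)$, to be a
hyperedge if $D_{x_1}(\cdots D_{x_{d-1}}(w)\cdots)$ begins with $1$, and
use~\eqref{eq:decode} $d-1$ times. The rest of the proof, including the value of
$\ell$, is unchanged. This recovers the finiteness results for the Rado
graph~\cite{Sau06} and for uniform hypergraphs of higher arity~\cite{BCR24}.

\medskip

\noindent
{\bf 2.} The bound $\ell$ is crude, and the argument does not identify the exact
degrees. It also relies on ultrafilters, so as written it gives no information
about the strength of Theorem~\ref{thm:main} in weak systems of arithmetic.

\newcommand{\etalchar}[1]{$^{#1}$}
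\end{document}
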